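\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\LT}{LT}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}

\title[Common subsequences of several permutations]{Common subsequences of several permutations and two-colourings of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any large fixed number of permutations of $n$ letters includes $r$ permutations with a common subsequence of polynomial length. We show that the best exponent is $2^{-r+O(\log r)}$, and that the exponent $1/\binom{2r-1}{r}$ of Bukh and Zhou can be improved for every $r\ge 3$. For three out of seven or eight permutations we find the exact answer. We give applications to random permutations and to repeated subsequences of words.
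\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s and Szekeres \cite{ES} says that two permutations of $n$ letters have a common subsequence of length $\sqrt n$, provided that one of them may be reversed. Without reversal one needs a third permutation. Beame and Huynh-Ngoc \cite{BH} showed that two out of any three permutations have a common subsequence of length $n^{1/3}$. By \cite{BBH} and \cite{BZ} this exponent does not improve when three is replaced by a larger constant.

We study the same question for common subsequences of $r$ permutations. Let $r\ge2$ and $t\ge 2r-1$. Denote by $f_r(t,n)$ the largest integer $\ell$ such that every list of $t$ permutations of $n$ letters contains $r$ members with a common subsequence of length $\ell$. Put
\[
\theta(r,t):=\lim_{n\to\infty}\frac{\log f_r(t,n)}{\log n},\qquad \theta_r:=\sup_t\theta(r,t).
\]
The limit exists by Lemma~\ref{fekete}. Bukh and Zhou \cite{BZ} proved that
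\[
\theta(r,2r-1)=\theta(r,2r)=1\Big/\binom{2r-1}{r}.
\]
This leaves the problem of finding the exponent for larger families, and in particular of deciding whether it is independent of $t$, as it is for $r=2$. To our knowledge their value, which has order $\sqrt r\,4^{-r}$, is the best published lower bound for $\theta_r$. Uniformly random permutations give the upper bound $1/r$ (see \cite{BW}).

Here we show that the exponent depends on $t$ for every $r\ge3$, and we determine it for all $t$ up to a factor polynomial in $r$. The answer is expressed through
\[
p(r,t):=\frac{\binom{\lfloor t/2\rfloor}{r}+\binom{\lceil t/2\rceil}{r}}{\binom tr}
\]
and through the least number $m(r,t)$ of edges in an $r$-uniform hypergraph on $t$ vertices that is not two-colourable. We write $m(r):=\min_t m(r,t)$.

\begin{theorem}\label{main}
For all $r\ge2$ and $t\ge 2r-1$ we have
\[
\frac{p(r,t)}{2r(r+1)}\le\frac1{m(r,t)}\le\theta(r,t)\le p(r,t).
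\]
\end{theorem}

At $t=2r-1$ the last three terms are equal, and we get back the value of \cite{BZ}. The new part is the lower bound. The upper bound adapts the signed lexicographic products of \cite{BBH,BZ}. Letting $t$ grow gives the exponential rate of $\theta_r$.

\begin{corollary}\label{rate}
We have
\[
\frac{2^{-r}}{r(r+1)}\le\frac1{m(r)}\le\theta_r\le 2^{1-r}.
\]
In particular $\lim_{r\to\infty}\theta_r^{1/r}=1/2$. Moreover $\theta_r>1/\binom{2r-1}{r}$ for every $r\ge3$.
\end{corollary}

For $r=3$ the result of \cite{BZ} gives the exponent $1/10$ at $t=5,6$. We solve the next two cases exactly, and we improve the upper bound for large $t$.

\begin{theorem}\label{three}
For every $n\ge1$ we have
\[
f_3(7,n)=f_3(8,n)=\lceil n^{1/7}\rceil .
\]
For every $t\ge5$ we have $f_3(t,n)\le 15t^4\lceil n^{1/5}\rceil$. Thus $1/7\le\theta_3\le1/5$.
\end{theorem}

Next let $e_r(n)$ be the minimum, over all probability distributions on the permutations of $n$ letters, of the expected length of a longest common subsequence of $r$ independent samples. Houdr\'e and Xu \cite{HX} proved $e_2(n)\ge n^{1/3}$.

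\begin{theorem}\label{iid}
For all $r\ge 2$ and $n\ge1$ we have
\[
n^{1/m(r)}\le e_r(n)\le 2n^{\log_2(1+2^{1-r})}.
\]
\end{theorem}

Both exponents are $2^{-r+O(\log r)}$. The upper one is smaller than $1/r$ for all $r\ge3$, so the uniform distribution misses the minimum by a power of $n$. Theorem~\ref{iid} also lets the family grow polynomially with $n$.

\begin{corollary}\label{poly}
If $r(r+1)\le t\le n^{2^{-r}/r}$, then
\[
n^{2^{-r}/(r(r+1))}\le f_r(t,n)\le n^{4\cdot 2^{-r}}.
\]
\end{corollary}

Our last result concerns words. An \emph{$r$-tuplet} of length $\ell$ in a word consists of $r$ identical subsequences of length $\ell$ on pairwise disjoint sets of positions. Let $\LT_r(k,n)$ be the largest $\ell$ such that every word of length $n$ over $k$ letters has an $r$-tuplet of length $\ell$. This function was introduced by Axenovich, Person and Puzynina \cite{APP}. In \cite{BZ} it is bounded below by a constant multiple of $nk^{-1+1/\binom{2r-1}{r}}$ when $n/k$ is large.

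\begin{theorem}\label{words}
For all $r\ge 2$, $t\ge 2r-1$ and $k,n\ge1$ we have
\[
\LT_r(k,n)\ge\Big\lfloor\frac n{2tk}\Big\rfloor f_r(t,k),
\qquad
\LT_r(k,tk)\le rt\,f_r(t,k).
\]
\end{theorem}

So $\binom{2r-1}{r}$ can be replaced by $m(r)$ in the bound of \cite{BZ}. For triplets this improves $nk^{-9/10}$ to $nk^{-6/7}$. For words whose length is a large constant multiple of $k$, the two inequalities show that the exponent of $k$ in $\LT_r$ is $2^{-r+O(\log r)}$.

We do not find the exact value of $\theta_r$ for any $r\ge3$. For words much longer than $k$ we improve only the lower bound.

\section{Background material}

\subsection{Permutations and lexicographic products}
We write $[t]=\{1,\dots,t\}$ and regard a permutation of a finite set $X$ as a linear order on $X$. For a family $\pi=(\pi_j)_{j\in[t]}$ of permutations of $X$ and a nonempty $S\subset[t]$, let $L_S(\pi)$ be the largest size of a subset of $X$ on which the orders $\pi_j$ with $j\in S$ coincide. Then
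\[
f_r(t,n)=\min_\pi\max_{|S|=r}L_S(\pi),
\]
where $|X|=n$. Deleting letters or permutations shows that $f_r(t,n)$ is nondecreasing in $n$ and in $t$.

Let $\sigma=(\sigma_j)_{j\in[t]}$ be a family of permutations of $Y$. The $j$-th member of the \emph{lexicographic product} $\pi\otimes\sigma$ orders $X\times Y$ by comparing first coordinates with $\pi_j$ and breaking ties with $\sigma_j$.

\begin{lemma}\label{prod}
We have $L_S(\pi\otimes\sigma)=L_S(\pi)L_S(\sigma)$.
\end{lemma}

\begin{proof}
Suppose the orders indexed by $S$ coincide on $Z\subset X\times Y$. Then the $\pi_j$ with $j\in S$ coincide on the projection of $Z$ to $X$, and the $\sigma_j$ with $j\in S$ coincide on each fibre of $Z$. This gives one inequality. For the other, take the product of two longest common subsequences.
\end{proof}

\begin{lemma}\label{fekete}
The limit $\theta(r,t)$ exists and equals $\inf_{a\ge2}\log f_r(t,a)/\log a$.
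\end{lemma}

\begin{proof}
Lemma~\ref{prod} and monotonicity give $f_r(t,n)\le f_r(t,a)^{\lceil\log_an\rceil}$ for every $a\ge2$. Hence the upper limit is at most the infimum. The lower limit is trivially at least the infimum.
\end{proof}

We will use products of the following kind. Let $c_1,\dots,c_d:[t]\to\{0,1\}$ be colourings and let $q\ge1$. To $c_i$ we attach the family on $[q]$ whose $j$-th member is increasing if $c_i(j)=0$ and decreasing if $c_i(j)=1$. Let $\pi$ be the lexicographic product of these $d$ families. It is a family on $q^d$ letters, and Lemma~\ref{prod} gives
\begin{equation}\label{signed}
L_S(\pi)=q^{\#\{i\,:\,c_i\text{ is constant on }S\}}.
\end{equation}

\subsection{Two-colourings of hypergraphs}
A hypergraph is \emph{two-colourable} if its vertices can be coloured red and blue without a monochromatic edge. The function $a\mapsto\binom ar$ is convex on the nonnegative integers. So $p(r,t)$ is the least proportion of monochromatic $r$-sets in a colouring of $[t]$, and it is attained by the colourings with $\lfloor t/2\rfloor$ red vertices. Comparing with a uniformly random colouring gives
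\begin{equation}\label{pbound}
0<p(r,t)\le2^{1-r}\qquad(t\ge 2r-1).
\end{equation}

The next lemma is the probabilistic construction of Erd\H{o}s \cite{E}. We include the proof because we need it for every $t$.

\begin{lemma}\label{erdos}
We have $m(r,t)\le t/p(r,t)$ for $t\ge 2r-1$, and $m(r,t)\le r(r+1)2^r$ for $t\ge r(r+1)$.
\end{lemma}

\begin{proof}
Write $p=p(r,t)$ and $M=\lceil(t-1)/p\rceil\le t/p$. Choose $M$ subsets of $[t]$ of size $r$, uniformly and independently. The expected number of colourings in which vertex $1$ is red and no chosen set is monochromatic is at most
\[
2^{t-1}(1-p)^M\le(2/e)^{t-1}<1.
\]
Some choice is therefore not two-colourable, which proves the first claim.

The number $t_0=r(r+1)$ is even, and
\[
p(r,t_0)=2^{1-r}\prod_{i=0}^{r-1}\Big(1-\frac i{t_0-i}\Big)
\ge2^{1-r}\Big(1-\sum_{i=0}^{r-1}\frac i{r^2}\Big)\ge2^{-r}.
\]
Thus $m(r,t_0)\le t_02^r$. For $t>t_0$ we add isolated vertices.
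\end{proof}

For small $r$ we use the Fano plane and a simplified form of the recursion of Abbott and Hanson \cite{AH}.

\begin{lemma}\label{small}
We have $m(3,7)\le7$, and $m(r)<\binom{2r-1}{r}$ for every $r\ge3$.
\end{lemma}

\begin{proof}
The Fano plane has the nonzero vectors of $\F_2^3$ as vertices and the seven triples $\{a,b,a+b\}$ as edges. Suppose a colouring has no monochromatic edge. One colour, say red, has at least four vertices, so it contains a basis $a,b,c$. Then $a+b$, $a+c$ and $b+c$ must all be blue. They form an edge, which is a contradiction.

Next we show that
\begin{equation}\label{rec}
m(r+2)\le(r+2)m(r)+2^{r+2}.
\end{equation}
Take an $r$-uniform hypergraph $H$ that is not two-colourable, and add $r+2$ disjoint pairs of new vertices. As edges take all unions of an edge of $H$ with one of the pairs, and all sets consisting of one vertex from each pair. Any colouring has a monochromatic edge of $H$, say a red one. If some pair is entirely red, we get a red edge of the first kind. Otherwise every pair has a blue vertex, and we get a blue edge of the second kind. This proves \eqref{rec}.

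The triangle gives $m(2)\le3$. Together with $m(3)\le7$ and \eqref{rec} we obtain
\[
\begin{array}{c|cccccccc}
r&3&4&5&6&7&8&9&10\\ \hline
\text{bound for }m(r)&7&28&67&232&597&2112&5885&22144\\
\binom{2r-1}{r}&10&35&126&462&1716&6435&24310&92378
\end{array}
\]
At $r=11$ we have $r(r+1)2^r=270336<352716=\binom{2r-1}{r}$. Passing from $r$ to $r+1$ multiplies the left side by $2(r+2)/r$ and the right side by $2(2r+1)/(r+1)$. For $r\ge11$ the first factor is below $3$ and the second is above $3$. So Lemma~\ref{erdos} covers all $r\ge11$.
\end{proof}

\section{The case of general $r$}

This section contains the proofs of Theorem~\ref{main} and Corollary~\ref{rate}. All our lower bounds come from one inequality. Its proof labels letters by lengths of chains, as in Seidenberg's proof \cite{S} of the Erd\H{o}s--Szekeres theorem. The lower bounds of \cite{BH} and \cite{BZ} correspond to the triangle and to the complete $r$-uniform hypergraph on $2r-1$ vertices.

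\begin{proposition}\label{key}
Let $H$ be an $r$-uniform hypergraph on $[t]$ that is not two-colourable. For every family $\pi$ of $t$ permutations of $n$ letters we have
\[
\prod_{S\in H}L_S(\pi)\ge n.
\]
In particular $f_r(t,n)\ge n^{1/m(r,t)}$.
\end{proposition}

\begin{proof}
For an edge $S$ and a letter $x$, let $h_S(x)$ be the largest length of a common subsequence of the $\pi_j$, $j\in S$, that ends in $x$. Then $1\le h_S(x)\le L_S(\pi)$. It suffices to show that the map $x\mapsto(h_S(x))_{S\in H}$ is injective.

Let $x\ne y$. Colour $j\in[t]$ red if $x$ precedes $y$ in $\pi_j$, and blue otherwise. Some edge $S$ is monochromatic, and after exchanging $x$ and $y$ we may assume that it is red. Then $y$ can be appended to any common subsequence of the $\pi_j$, $j\in S$, that ends in $x$. Hence $h_S(y)>h_S(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $t\le r(r+1)$, Lemma~\ref{erdos} gives $m(r,t)\le r(r+1)/p(r,t)$. If $t\ge r(r+1)$, the same lemma and \eqref{pbound} give
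\[
m(r,t)\le r(r+1)2^r\le 2r(r+1)/p(r,t).
\]
This proves the first inequality. The second follows from Proposition~\ref{key}.

For the third, let $c_1,\dots,c_d$ be all the colourings of $[t]$ that take the value $0$ exactly $\lfloor t/2\rfloor$ times. Each is constant on a proportion $p(r,t)$ of the $r$-sets. By symmetry and double counting, exactly $p(r,t)d$ of them are constant on any given $r$-set. Now \eqref{signed} with $q=2$ gives $f_r(t,2^d)\le2^{p(r,t)d}$, and Lemma~\ref{fekete} gives $\theta(r,t)\le p(r,t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rate}]
Take the supremum over $t$ in Theorem~\ref{main}. By Lemma~\ref{erdos} and \eqref{pbound} we get the displayed inequalities. The last assertion follows from Lemma~\ref{small}.
\end{proof}

\section{The case $r=3$}

We turn to Theorem~\ref{three} and begin with the exact formula. By Lemma~\ref{small} and Proposition~\ref{key},
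\[
f_3(8,n)\ge f_3(7,n)\ge\lceil n^{1/7}\rceil.
\]
For the opposite inequality, identify $[8]$ with $\F_2^3$ and let $c_1,\dots,c_7$ be the nonzero linear forms. If $u,v,w$ are distinct points, then $u+v$ and $u+w$ are linearly independent. So exactly one of the forms is constant on $\{u,v,w\}$. By \eqref{signed} we get $f_3(8,q^7)\le q$ for every $q$, and we take $q=\lceil n^{1/7}\rceil$.

The second part of Theorem~\ref{three} is the case $r=3$ of the following proposition. For $r=2$ the construction is an integer version of the finite field construction in \cite{BZ}. Working over the integers allows us to count real zeros, and this is what makes it extend to larger $r$.

\begin{proposition}\label{jets}
For all $r\ge2$, $t\ge2r-1$ and $n\ge 1$ we have
\[
f_r(t,n)\le r(2r-1)\,t^{2r-2}\,\lceil n^{1/(2r-1)}\rceil.
\]
\end{proposition}

\begin{proof}
Put $q=\lceil n^{1/(2r-1)}\rceil$. As letters take the $q^{2r-1}\ge n$ polynomials of degree at most $2r-2$ with coefficients in $\{0,\dots,q-1\}$. For $j\in[t]$ let $P$ precede $Q$ in $\pi_j$ if $Q-P$ is positive on some interval $(j,j+\varepsilon)$. This is the lexicographic order of the Taylor coefficients at $j$, so it is a linear order.

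Fix $j_1<\dots<j_r$ in $[t]$ and put $\phi(P):=\sum_iP(j_i)$. We claim that $\phi(P)<\phi(Q)$ whenever $P$ precedes $Q$ in all the $\pi_{j_i}$.

Let $D=Q-P$. By continuity $D(j_i)\ge0$ for all $i$. If the claim fails, then $D$ vanishes at every $j_i$. For $i<r$, the polynomial $D$ has the same sign immediately to the right of $j_i$ and of $j_{i+1}$. So it has an even number of zeros in $(j_i,j_{i+1}]$, counted with multiplicity. Since $j_{i+1}$ is one of them, there are at least two. Together with the zero at $j_1$ this gives at least $2r-1$ zeros. That is impossible, because $D$ is nonzero of degree at most $2r-2$.

Thus $\phi$ increases strictly along every common subsequence of $\pi_{j_1},\dots,\pi_{j_r}$. Its values are integers between $0$ and $r(2r-1)t^{2r-2}(q-1)$, and the bound follows.
\end{proof}

\begin{remark}
Since $p(3,17)=7/34>1/5$, the upper bound in Theorem~\ref{main} is not always attained when $r=3$. For $r\ge4$ we have $2^{1-r}<1/(2r-1)$, so Proposition~\ref{jets} does not improve the exponent in that range.
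\end{remark}

\section{Random permutations and tuplets in words}

It remains to prove the two applications.

\begin{proof}[Proof of Theorem~\ref{iid}]
Let $H$ be an $r$-uniform hypergraph with $m(r)$ edges that is not two-colourable, and let $[t]$ be its vertex set. Draw $\pi_1,\dots,\pi_t$ independently from any given distribution. Proposition~\ref{key} and the inequality of arithmetic and geometric means give
\[
\frac1{m(r)}\sum_{S\in H}L_S(\pi)\ge n^{1/m(r)}.
\]
Each summand is distributed as the length of a longest common subsequence of $r$ independent samples. Taking expectations proves the lower bound. This averaging step is the one used in \cite{HX} for the triangle.

For the upper bound put $d=\lceil\log_2n\rceil$. Order $[2]^d$ lexicographically, choosing the direction of each coordinate by an independent fair coin, and restrict the order to a fixed set of $n$ letters. In $r$ independent samples, a given coordinate has the same direction throughout with probability $2^{1-r}$. These $d$ events are independent. By \eqref{signed}, the expected length of a longest common subsequence is at most
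\[
(1+2^{1-r})^d\le2n^{\log_2(1+2^{1-r})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
The lower bound follows from Proposition~\ref{key} and Lemma~\ref{erdos}. For the upper bound, draw $t$ independent permutations from the distribution just constructed. Since $\log_2(1+2^{1-r})\le3\cdot2^{-r}$, we obtain
\[
f_r(t,n)\le\E\sum_{|S|=r}L_S(\pi)\le2\binom tr n^{3\cdot2^{-r}}\le t^rn^{3\cdot2^{-r}}\le n^{4\cdot2^{-r}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{words}]
For the first inequality we pass from words to permutations, following the approach of \cite{BZ}. A word of length $n$ contains $\lfloor n/(2tk)\rfloor$ disjoint intervals of length $2tk$. Tuplets in successive intervals can be concatenated, so it is enough to find an $r$-tuplet of length $f_r(t,k)$ in one such interval.

Divide the occurrences of each letter in the interval into groups of $t$ positions, discarding at most $t-1$ occurrences of that letter. This produces at least $k$ groups, of which we keep $k$. Write $a_1(g)<\dots<a_t(g)$ for the positions in the group $g$, and let $\pi_j$ order the groups by the value of $a_j$.

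There are an $r$-set $S\subset[t]$ and groups $g_1,\dots,g_\ell$, with $\ell=f_r(t,k)$, such that
\[
a_j(g_1)<\dots<a_j(g_\ell)\qquad\text{for all }j\in S.
\]
These $r$ sequences of positions are pairwise disjoint. They spell the same word, because all positions in a group carry the same letter.

For the second inequality, take $t$ permutations of $k$ letters that attain $f_r(t,k)$ and write them one after another as $t$ blocks. Consider an $r$-tuplet in this word. Let $b(i)\in[t]^r$ record the blocks that contain the $i$-th letters of its $r$ subsequences. The entries of $b(i)$ are distinct, since a letter occurs only once in each block. Each entry is nondecreasing in $i$, so $b$ takes at most $r(t-1)+1\le rt$ values.

The letters for which $b(i)$ has a given value form a common subsequence of $r$ different blocks. There are therefore at most $f_r(t,k)$ of them, and the tuplet has length at most $rt\,f_r(t,k)$.
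\end{proof}

\end{document}
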